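\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}

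\title{\large\bfseries OLLIVIER--RICCI CURVATURE OF CAUSAL DIAMONDS\\ UP TO THE CUT LOCUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lorentzian transport distance between the uniform measures on two small causal diamonds placed along a timelike geodesic. Barton, Borza and R\"ohrig showed that it recovers timelike Ricci curvature when the diamonds are disjoint and their separation tends to zero. We remove both restrictions and prove an expansion through fourth order in the radius, uniformly from arbitrarily small separations up to any point before the cut locus. This range is optimal: at a cut point the leading correction has order at least $\epsilon^{4/3}$ instead of $\epsilon^2$. For nearby diamonds we compute the fourth-order term explicitly. It is positive at every non-flat point of a four-dimensional vacuum spacetime, but it can be negative under the strong energy condition. That condition therefore does not imply non-negative Ollivier--Ricci curvature at a positive scale.
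\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 49Q22, 53C22, 83C27

{\small\tableofcontents}

\section{Introduction}

A causal set retains two pieces of information about a spacetime: which events precede which, and how many events a region contains \cite{BLMS87}. Causal diamonds are defined by the first and measured by the second. They are therefore natural test regions for a notion of curvature that is meant to survive discretisation, and one would like to know exactly what small diamonds in a smooth spacetime detect, and over which range of scales.

In Riemannian geometry, the Ricci tensor can be read from the transport distance between two nearby balls \cite{vRS05,Oll09,ALP23}, and Ollivier turned this fact into a definition. Barton, Borza and R\"ohrig \cite{BBR26} carried the idea over to causal sets on the basis of the following theorem. Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\geq2$ and let $\gamma$ be a unit-speed future-directed timelike geodesic. Write $\mu_s$ for the normalised volume measure on
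\[
D_s\coloneqq J\bigl(\gamma(s-\epsilon),\gamma(s+\epsilon)\bigr),
\qquad\text{and set}\qquad c_n\coloneqq\frac{n}{(n+1)(n+2)} .
\]
If $v=\dot\gamma(0)$ and $\epsilon,\delta\to0$ with $2\epsilon<\delta$, then the Lorentz--Wasserstein distance satisfies
\begin{equation}\label{eq:BBR}
\ell_1(\mu_\epsilon,\mu_{\epsilon+\delta})=\delta\Bigl(1+\frac{c_n}{2}\epsilon^2\,\Ric(v,v)+O(\epsilon^3+\epsilon^2\delta)\Bigr).
\end{equation}
Independently, Braun and Li \cite{BL26} obtained expansions with the same remainder for spacelike discs and weighted tubes, assuming $\epsilon=o(\delta^{5/2})$.

These results do not cover overlapping diamonds, for which even the existence of a causal coupling needs an argument. Nor do they cover diamonds that remain far apart, or give the sign of $\ell_1-\delta$ in vacuum. We answer all three questions.

Let $E=R(\cdot,\dot\gamma)\dot\gamma$ be the tidal operator on $\dot\gamma^\perp$, written in a parallel orthonormal frame. For $a<b$, put $\delta=b-a$ and
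\begin{equation}\label{eq:K}
K(a,b)\coloneqq\int_a^b\Ric(\dot\gamma,\dot\gamma)\diff t+\min_U\int_a^b|U|^2\diff t ,
\end{equation}
where $U$ ranges over the symmetric solutions of $U'+U^2+E=0$ on $[a,b]$. By the Raychaudhuri equation, this is the least possible loss of expansion of an irrotational geodesic congruence containing $\gamma$. Suppose that $\gamma(b_0)$ comes strictly before the cut point of $\gamma(a_0)$ along $\gamma$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
\ell_1(\mu_a,\mu_b)=\delta+\frac{c_n}{2}\epsilon^2K(a,b)+\delta\epsilon^4\bigl(Q(a,b)+o(1)\bigr)
\qquad\text{as }\epsilon\to0,
\end{equation}
\emph{uniformly for all} $a_0\leq a<b\leq b_0$, with $Q$ continuous up to the diagonal $a=b$. No relation between $\epsilon$ and $\delta$ is required. Formula \eqref{eq:BBR} is a special case, and the error displayed there comes, to leading order, from evaluating $\Ric$ at the lowest tip rather than at the midpoint. We also obtain a characterisation of timelike Ricci lower bounds with the sharp constant at every separation (Corollary~\ref{cor:comparison}).

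In Theorem~\ref{thm:local} we compute $Q$ on the diagonal in terms of the curvature tensor. In a Ricci-flat spacetime of dimension four, the outcome is
\begin{equation}\label{eq:vacuum}
\frac{\ell_1(\mu_a,\mu_b)}{\delta}=1+\frac{\epsilon^2\delta^2}{180}|E|^2+\epsilon^4\Bigl(\frac{|E|^2}{40}+\frac{|B|^2}{840}\Bigr)+o(\epsilon^4)+O(\epsilon^2\delta^3)
\end{equation}
as $\epsilon,\delta\to0$, where $B_{ijk}=R_{0ijk}$ represents the magnetic part of the Weyl tensor and curvature is evaluated at the midpoint. The order $\delta\epsilon^4$ in \eqref{eq:main} is thus sharp. One might hope that the strong energy condition gives $\ell_1(\mu_a,\mu_b)\geq\delta$ for all small diamonds, with no error term. Example~\ref{ex:SEC} shows that it does not.

Finally, the range in \eqref{eq:main} cannot be enlarged. By Theorem~\ref{thm:cut}, for fixed $a<b$ one has $\ell_1(\mu_a,\mu_b)=\delta+O(\epsilon^2)$ \emph{if and only if} $\gamma(b)$ comes strictly before the cut point of $\gamma(a)$. At the cut point, the correction is of order exactly $\epsilon$ when there is a second maximiser. Otherwise it is $o(\epsilon)$ but at least of order $\epsilon^{4/3}$, and this exponent is attained.

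Several ingredients have precedents. The signed distance to a hypersurface is the dual function in \cite{Oll09,BBR26}. Here we tune the second fundamental form of the hypersurface and then perturb it on the scale $\epsilon$. The closed formula \eqref{eq:Kexplicit} for $K$ is a Lorentzian counterpart of Veysseire's formula for the coarse curvature of a diffusion at a fixed distance \cite[Theorem~13]{Vey11}. Densities are corrected by a Moser flow in \cite{BL26}, whereas we use an estimate of Garc\'ia Trillos and Slep\v{c}ev \cite{GS15}. The projection problem in Proposition~\ref{prop:duality} is a version of the familiar linearisation of quadratic transport \cite{OV00}. Splitting geodesics at their midpoint, as in Section~\ref{sec:cut}, is a standard device for heat kernels \cite{Mol75,NS04}. For volumes and areas of small diamonds, see \cite{GS07,Wan19}. What makes the estimates uniform as $\delta/\epsilon\to0$ is that, in radar coordinates, the diamonds $D_s$ are exact translates of one another.

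\section{Preliminaries}

\subsection{Lorentzian geometry}

Throughout, $(M,g)$ is smooth and globally hyperbolic, with signature $(-+\cdots+)$, and $m\coloneqq n-1$. The time-separation $\tau$ is then finite and continuous, the causal relation $\leq$ is closed, and causally related points are joined by a maximiser. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(X,Y)=\tr(Z\mapsto R(Z,X)Y)$.

The geodesic $\gamma$ is defined on an open interval $I$ and carries a parallel orthonormal frame $v_0=\dot\gamma,v_1,\dots,v_m$. We put $R_{\alpha\beta\kappa\lambda}=\langle R(v_\alpha,v_\beta)v_\kappa,v_\lambda\rangle$. Latin indices run from $1$ to $m$ and are summed when repeated, and $|\cdot|$ is the Euclidean norm of components. Thus $E_{ij}=R_{i00j}$ and $\tr E=\Ric_{00}$.

\emph{Fermi coordinates} $(t,z)$ label the point $\exp_{\gamma(t)}(z^iv_i)$. In them, $g$ agrees with the Minkowski metric up to $O(|z|^2)$. Finer expansions are collected in Appendix~\ref{app:Fermi}. They involve the following homogeneous polynomials in $z$, whose coefficients depend on $t$:
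\[
e(z)=\langle Ez,z\rangle,\qquad h_i(z)=R_{0kli}z^kz^l,\qquad e_p(z)=\bigl\langle(\nabla^p_{z,\dots,z}R)(v_0,z)z,v_0\bigr\rangle\quad(p=1,2).
\]
A dot on such a quantity denotes $\partial_t$.

\begin{definition}
A segment $[a,b]\subset I$ is \emph{cut-free} if $\gamma|_{[a,b]}$ is the only maximiser from $\gamma(a)$ to $\gamma(b)$ and these two points are not conjugate along it.
\end{definition}

Equivalently, $\gamma(b)$ comes strictly before the cut point of $\gamma(a)$. We use the following standard facts, see \cite[Chapters~9 and~10]{BEE96} and \cite[Section~3]{McC20}.
\begin{itemize}
\item[(F1)] Short segments are cut-free, and so is every proper subsegment of a maximising segment.
\item[(F2)] If $[a,b]$ is cut-free, then $\tau$ is smooth near $(\gamma(a),\gamma(b))$.
\item[(F3)] If $x\ll y$ and $(p_k,q_k)\to(x,y)$, then any sequence of unit-speed maximisers from $p_k$ to $q_k$ subconverges smoothly to a maximiser from $x$ to $y$.
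\end{itemize}

\subsection{Lorentzian optimal transport}

Following \cite{EM17,CM24}, we set
\[
\ell_1(\mu,\mu')\coloneqq\sup_\pi\int\tau(p,q)\diff\pi(p,q),
\]
the supremum being taken over couplings of $\mu$ and $\mu'$ concentrated on $\{p\leq q\}$, with $\sup\varnothing=-\infty$. If $f(q)-f(p)\geq\tau(p,q)$ for all causally related $p\in\operatorname{supp}\mu$ and $q\in\operatorname{supp}\mu'$, then $\ell_1(\mu,\mu')\leq\int f\diff(\mu'-\mu)$. Only this elementary half of duality is needed.

We quote two results about a bounded connected Lipschitz domain $D$ in Euclidean space.

\begin{proposition}[{\cite[Theorem~1.2]{GS15}}]\label{prop:Winfty}
Let $\rho_1,\rho_2\colon D\to[\frac12,2]$ be measurable, with equal integrals. The measures with these densities have a coupling concentrated on $\{|w-w'|\leq C\|\rho_1-\rho_2\|_\infty\}$, where $C$ depends only on $D$.
\end{proposition}

\begin{proposition}[{\cite[Chapter~I, Theorem~1.4]{Tem77}}]\label{prop:deRham}
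A vector field in $L^2(D)$ is orthogonal to all smooth, compactly supported, divergence-free fields if and only if it is the gradient of a function in $H^1(D)$.
\end{proposition}

Our domain is the flat diamond $\D\coloneqq\{w=(\sigma,\zeta)\in\R\times\R^m:|\sigma|+|\zeta|\leq1\}$, with normalised Lebesgue measure $\nu$. We abbreviate $\nu[F]=\int F\diff\nu$. The $\zeta$-marginal of $\nu$ has density proportional to $1-|\zeta|$. With $d_n\coloneqq\frac{n}{(n+1)(n+3)(n+4)}$, polar coordinates give
\begin{equation}\label{eq:moments}
\begin{gathered}
\nu\bigl[|\zeta|^p\bigr]=\frac{n(n-1)}{(n+p-1)(n+p)},\qquad \nu[\zeta_i\zeta_j]=c_n\delta_{ij},\qquad \nu[\sigma^2\zeta_i\zeta_j]=\frac{2d_n}{n+2}\delta_{ij},\\
\nu[\zeta_i\zeta_j\zeta_k\zeta_l]=d_n(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{gathered}
\end{equation}

\section{Ollivier--Ricci curvature along cut-free segments}

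\subsection{Radar coordinates on causal diamonds}

We write $O_L(\epsilon^p)$ for a function of $(s,w)$ whose supremum norm and Lipschitz constant are both $O(\epsilon^p)$.

\begin{proposition}\label{prop:radar}
For $s$ in a compact subinterval of $I$ and $\epsilon$ small, there are maps $\Phi_s\colon\D\to D_s$ and densities $\omega_s$ such that $\mu_s=(\Phi_s)_\sharp(\omega_s\nu)$ and, in Fermi coordinates,
\begin{equation}\label{eq:Phi}
\Phi_s(w)=(s,0)+\epsilon w+O_L(\epsilon^3),\qquad \omega_s(w)=1+O_L(\epsilon^2).
\end{equation}
If $f$ is smooth, then $\int f\diff\mu_s$ extends to a smooth function of $(s,\epsilon)$ near $\epsilon=0$, which is even in $\epsilon$.
\end{proposition}

\begin{proof}
Write $z=r\theta$ with $|\theta|=1$, allowing $r$ to have either sign. By \eqref{eq:energy}, the point $\gamma(t+\lambda)$ is null-related to $(t,r\theta)$ when $\lambda^2(1+r^2\kappa)=r^2$. The implicit function theorem, applied to $\lambda\sqrt{1+r^2\kappa}=r$, gives a smooth solution
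\[
\lambda(t,r,\theta)=r-\tfrac16r^3e(\theta)-\tfrac1{24}r^4\bigl(\dot e(\theta)+e_1(\theta)\bigr)+O(r^5).
\]
The other solution is $\lambda(t,-r,-\theta)$. For $r>0$, the advanced and retarded times of the point are thus $t_\pm=t+\lambda(t,\pm r,\pm\theta)$.

Define radar coordinates by $\bar t=\frac12(t_++t_-)$ and $\bar r=\frac12(t_+-t_-)$. By strong causality, a small diamond lies in a convex neighbourhood and is determined by the causal relation there. Hence
\[
D_s=\{|\bar t-s|+\bar r\leq\epsilon,\ \bar r\geq0\}.
\]
The map $(t,r,\theta)\mapsto(\bar t,\bar r,\theta)$ is a diffeomorphism near $r=0$ and commutes with $(r,\theta)\mapsto(-r,-\theta)$. Its inverse satisfies
\begin{equation}\label{eq:radar}
t=\bar t+\tfrac1{24}\bar r^4\dot e(\theta)+O(\bar r^5),\qquad r=\bar r+\tfrac16\bar r^3e(\theta)+O(\bar r^4),
\end{equation}
with coefficients evaluated at $\bar t$. The volume element is $\Omega\,\bar r^{m-1}\diff\bar t\diff\bar r\diff\theta$, where
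\[
\Omega=\sqrt{|\det g|}\,\Bigl(\frac r{\bar r}\Bigr)^{m-1}\frac{\partial(t,r)}{\partial(\bar t,\bar r)}
\]
is smooth in $(\bar t,\bar r,\theta)$ and invariant under $(\bar r,\theta)\mapsto(-\bar r,-\theta)$. From \eqref{eq:radar} and Proposition~\ref{prop:Fermi},
\begin{equation}\label{eq:Omega}
\Omega=1+\bar r^2\varpi(\theta)+O(\bar r^3),\qquad \varpi(z)\coloneqq\tfrac{n+3}{6}e(z)-\tfrac16\Ric(z,z).
\end{equation}

Let $\Phi_s(w)$ be the point with radar coordinates $(s+\epsilon\sigma,\epsilon|\zeta|,\zeta/|\zeta|)$, and let $\omega_s=\Omega/\nu[\Omega]$, with $\Omega$ evaluated at the same coordinates. A function $|\zeta|^pF(s,\sigma,|\zeta|,\zeta/|\zeta|,\epsilon)$ with $F$ smooth and $p\geq1$ is Lipschitz in $(s,w)$, so \eqref{eq:Phi} follows. Lastly, in
\[
\int f\diff\mu_s=\frac{\nu[(f\circ\Phi_s)\,\Omega]}{\nu[\Omega]}
\]
the integrands are smooth in $(s,\epsilon)$ for $\epsilon$ of either sign. Changing the sign of $\epsilon$ has the same effect as the substitution $w\mapsto-w$, which preserves $\nu$.
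\end{proof}

\subsection{The optimal congruence}

For the rest of this section, $[a_0,b_0]$ is a cut-free segment and $\Delta\coloneqq\{(a,b):a_0\leq a\leq b\leq b_0\}$. All estimates are uniform on $\Delta$. Let $\sS$ and $\sC$ be the matrix solutions of the Jacobi equation $Y''+EY=0$ with $\sS(a)=\sC'(a)=0$ and $\sS'(a)=\sC(a)=\Id$. By (F1), $\sS$ is invertible on $(a,b]$.

\begin{proposition}\label{prop:Jacobi}
For $a<b$ there is a solution $Y$ of the Jacobi equation, invertible on $[a,b]$, such that $Y(a)=\Id$, the matrix $\Sigma\coloneqq Y'(a)$ is symmetric, and $\Theta\coloneqq Y(b)$ is orthogonal. The minimum in \eqref{eq:K} is attained by $U\coloneqq Y'Y^{-1}$, and
\begin{equation}\label{eq:Kexplicit}
K(a,b)=\tr U(a)-\tr U(b)=\tr\Bigl(2(\sS^T\sS)^{-1/2}-\sS^{-1}\sC-\sS'\sS^{-1}\Bigr)\Big|_{t=b}.
\end{equation}
The matrices $\Sigma$ and $\Theta$ depend continuously on $(a,b)$, with $\Sigma=O(\delta)$ and $\Theta=\Id+O(\delta^2)$. Moreover, with $s=\frac12(a+b)$,
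\begin{equation}\label{eq:Ksmall}
K(a,b)=\int_a^b\Ric_{00}\diff t+\frac{\delta^3}{12}|E(s)|^2+O(\delta^4).
\end{equation}
\end{proposition}

\begin{proof}
The fundamental matrix of the Jacobi equation is symplectic. Hence $P\coloneqq\sS^{-1}\sC$ is symmetric and $\sC'-\sS'P=-\sS^{-T}$, which gives $P'=-(\sS^T\sS)^{-1}<0$. Put $A\coloneqq(\sS^T\sS)^{-1/2}(b)$ and
\[
\Sigma\coloneqq A-P(b),\qquad Y(t)\coloneqq\sC(t)+\sS(t)\Sigma=\sS(t)\bigl(P(t)-P(b)+A\bigr).
\]
The last factor is positive definite on $(a,b]$, so $Y$ is invertible, and $\Theta=\sS(b)A$ is orthogonal. The constant Wronskian $Y^TY'-Y'^TY$ vanishes at $a$, so $U$ is a symmetric solution of the Riccati equation.

Let $\tilde U$ be any symmetric solution on $[a,b]$. Taking traces gives
\[
\tr\tilde U(a)-\tr\tilde U(b)=\int_a^b\bigl(\Ric_{00}+|\tilde U|^2\bigr)\diff t.
\]
If $X$ is a smooth matrix function with $X(a)$ and $X(b)$ orthogonal, differentiating $\tr(X^T\tilde UX)$ gives
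\begin{equation}\label{eq:index}
\tr\tilde U(a)-\tr\tilde U(b)=\int_a^b\bigl(\tr(X^TEX)-|X'|^2\bigr)\diff t+\int_a^b|X'-\tilde UX|^2\diff t .
\end{equation}
Choosing $X=Y$ shows that $U$ is the minimiser. At $t=b$ we have $U=(\sS'A-\sS^{-T})\Theta^{-1}=\sS'\sS^{-1}-\sS^{-T}A\sS^T$. Together with $U(a)=\Sigma$, this proves \eqref{eq:Kexplicit}.

Since $\sS(b)=\delta(\Id+O(\delta^2))$ and $\sC(b)=\Id+O(\delta^2)$, we get $\Theta=\Id+O(\delta^2)$ and $\Sigma=\sS(b)^{-1}(\Theta-\sC(b))=O(\delta)$. Therefore $U=O(\delta)$ on $[a,b]$. Any Riccati solution of this size satisfies $\tilde U(t)=\tilde U(s)-(t-s)E(s)+O(\delta^2)$, and hence
\[
\int_a^b|\tilde U|^2\diff t=\delta|\tilde U(s)|^2+\frac{\delta^3}{12}|E(s)|^2+O(\delta^4).
\]
Applying this to $U$, and for small $\delta$ to the solution vanishing at $s$, yields \eqref{eq:Ksmall}.
\end{proof}

When $a=b$ we set $\Sigma=0$, $\Theta=\Id$ and $Y=\sC$. Next we realise $Y$ by a congruence of geodesics.

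\begin{proposition}\label{prop:Gauss}
There is $\eta>0$ such that, for every $(a,b)\in\Delta$, a neighbourhood $\mathcal N$ of $\gamma([a,b])$ carries coordinates $(u,\xi)\in(a-\eta,b+\eta)\times\{|\xi|<\eta\}$ with
\begin{gather}
g=-\diff u^2+\bar g_{ij}(u,\xi)\diff\xi^i\diff\xi^j,\qquad \bar g(u,0)=(Y^TY)(u),\label{eq:Gaussmetric}\\
u=t-\tfrac12\langle U(t)z,z\rangle+O(|z|^3),\qquad \xi=Y(t)^{-1}z+O(|z|^2).\label{eq:uxi}
\end{gather}
Every derivative of the coordinate change and of its inverse is uniformly bounded and depends continuously on $(a,b)$. For small $\epsilon$, the set $\mathcal N$ contains $D_s$ for all $s\in[a,b]$, as well as every maximiser from a point of $D_a$ to a point of $D_b$.
\end{proposition}

\begin{proof}
Consider the hypersurface $\{t=a+\frac12\langle\Sigma z,z\rangle\}$, whose shape operator at $\gamma(a)$ is $\Sigma$. Send $(u,\xi)$ to the point reached after proper time $u-a$ along the future-directed normal geodesic issuing from its point with $z=\xi$. This map sends $(u,0)$ to $\gamma(u)$, and its differential there is $\diag(1,Y(u))$. It depends smoothly on $(a,\Sigma)$. Since $\gamma$ is injective and $\Delta$ is compact, the inverse function theorem with parameters gives $\eta$ and the uniform bounds. It also shows that $\mathcal N$ contains a neighbourhood of $\gamma([a,b])$ of uniform size. The Gauss lemma gives \eqref{eq:Gaussmetric}. Along $\gamma$, the Hessian of $u$ is $-U$ and the Christoffel symbols of the Fermi chart vanish, whence \eqref{eq:uxi}.

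The diamonds $D_s$ shrink uniformly to their centres. Suppose that the assertion about maximisers fails along a sequence $\epsilon_k\to0$, $(a_k,b_k)\to(a,b)$. The offending maximisers lie in a fixed compact diamond, so we obtain a limit point $x\notin\gamma([a,b])$ with
\[
\gamma(a)\leq x\leq\gamma(b),\qquad \tau(\gamma(a),x)+\tau(x,\gamma(b))=b-a .
\]
If $a=b$, this contradicts causality. If $a<b$, then $x$ lies on a second maximiser from $\gamma(a)$ to $\gamma(b)$, which is impossible on a cut-free segment.
\end{proof}

\subsection{Couplings and steep functions}

Let $\chi_s$ be the homogeneous quadratic part of the Taylor expansion of $\xi$ at $(s,0)$ in Fermi coordinates. Let $\Theta$ act on $\D$ by $\Theta w=(\sigma,\Theta\zeta)$, and define
\[
Z(w)\coloneqq\frac{\chi_b(\Theta w)-\chi_a(w)}{\delta},\qquad G(s)\coloneqq\int_a^s(Y^TY)^{-1}\diff t,\qquad H\coloneqq\frac{G(b)}{\delta}.
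\]
Since $\Theta=\Id+O(\delta^2)$, both $Z$ and the positive definite matrix $H$ extend continuously to $\Delta$. On the diagonal, $H=\Id$ and $Z=\partial_s\chi_s|_{s=a}$.

Denote by $\mathcal W$ the space of smooth divergence-free fields $W=(W^0,W^\perp)$ with compact support in the interior of $\D$. For $W\in\mathcal W$ and $\phi\in C_c^\infty(\R^m)$, viewed as a function of $\zeta$, put
\[
\mathcal I(W)\coloneqq\nu\bigl[\langle H^{-1}(Z+W^\perp),Z+W^\perp\rangle\bigr],\qquad
\mathcal J(\phi)\coloneqq\nu\bigl[2\langle\nabla\phi,Z\rangle-\langle H\nabla\phi,\nabla\phi\rangle\bigr].
\]

\begin{proposition}\label{prop:duality}
We have $\inf_W\mathcal I(W)=\sup_\phi\mathcal J(\phi)$. The common value $\mathcal D(a,b)$ is continuous on $\Delta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:deRham}, a field $F\in L^2(\nu;\R^m)$ is orthogonal to every $W^\perp$ if and only if $(0,F)$ is the gradient of a function $\phi\in H^1(\D)$. Such a $\phi$ is independent of $\sigma$. Replacing it by $\phi(\lambda\zeta)$ with $\lambda\uparrow1$ and mollifying, we see that it is an $H^1(\D)$-limit of functions in $C_c^\infty(\R^m)$.

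Hence, for the scalar product $\nu[\langle H^{-1}\cdot,\cdot\rangle]$, the orthogonal complement of the fields $W^\perp$ is the closure of the fields $H\nabla\phi$. Both quantities in the statement equal the squared norm of the projection of $Z$ onto this closure. Finally, $\mathcal D$ is both an infimum and a supremum of continuous functions of $(a,b)$, so it is continuous.
\end{proof}

In the next two propositions, constants may also depend on $W$ or $\phi$. Every error in an increment must carry a factor $\delta$.

\begin{proposition}\label{prop:coupling}
Let $W\in\mathcal W$ and $a<b$. For small $\epsilon$ there is a coupling of $\omega_a\nu$ and $\omega_b\nu$ such that, for almost every $(w,w')$, the points $p=\Phi_a(w)$ and $q=\Phi_b(w')$ satisfy
\begin{align*}
u(p)&=a+O(\epsilon), & u(q)-u(p)&=\delta\bigl(1+O(\epsilon^2)\bigr),\\
\xi(p)&=\epsilon\zeta+O(\epsilon^2), & \xi(q)-\xi(p)&=\delta\epsilon^2\bigl(Z(w)+W^\perp(w)+O(\epsilon)\bigr).
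\end{align*}
In particular, $G(u(q))-G(u(p))=\delta(H+O(\epsilon))$.
\end{proposition}

\begin{proof}
Let $F$ be the flow of $W$ for time $\delta\epsilon$, followed by $\Theta$. This bijection of $\D$ preserves $\nu$ and moves points by $O(\delta)$. By \eqref{eq:Phi}, the density $\omega_a\circ F^{-1}$ of $F_\sharp(\omega_a\nu)$ differs from $\omega_b$ by $O(\delta\epsilon^2)$. Proposition~\ref{prop:Winfty} then provides a coupling with
\[
w'=F(w)+O(\delta\epsilon^2)=\Theta\bigl(w+\delta\epsilon W(w)\bigr)+O(\delta\epsilon^2).
\]
For $s\in[a,b]$, Taylor's formula with \eqref{eq:Phi} and \eqref{eq:uxi} gives
\[
u(\Phi_s(w))=s+\epsilon\sigma+O_L(\epsilon^2),\qquad
\xi(\Phi_s(w))=\epsilon Y(s)^{-1}\zeta+\epsilon^2\chi_s(w)+O_L(\epsilon^3).
\]
Subtract the values at $(a,w)$ from those at $(b,w')$. These parameters are at distance $O(\delta)$, so the remainders contribute $O(\delta\epsilon^2)$ and $O(\delta\epsilon^3)$, respectively. For the other terms we use $\sigma'-\sigma=O(\delta\epsilon)$ and
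\[
Y(b)^{-1}\zeta'-\zeta=\delta\epsilon W^\perp(w)+O(\delta\epsilon^2),\qquad \chi_b(w')-\chi_a(w)=\delta Z(w)+O(\delta\epsilon).
\]
The last assertion holds because $G'$ is Lipschitz, while $[u(p),u(q)]$ starts at $a+O(\epsilon)$ and has length $\delta(1+O(\epsilon^2))$.
\end{proof}

\begin{proposition}\label{prop:bounds}
For every $W\in\mathcal W$ and $\phi\in C_c^\infty(\R^m)$, and for small $\epsilon$,
\[
-\tfrac12\delta\epsilon^4\,\mathcal I(W)-O(\delta\epsilon^5)\leq\ell_1(\mu_a,\mu_b)-\int u\diff(\mu_b-\mu_a)\leq-\tfrac12\delta\epsilon^4\,\mathcal J(\phi)+O(\delta\epsilon^5).
\]
\end{proposition}

\begin{proof}
For the lower bound, take $p$ and $q$ as in Proposition~\ref{prop:coupling} and put
\[
\beta\coloneqq\bigl(G(u(q))-G(u(p))\bigr)^{-1}\bigl(\xi(q)-\xi(p)\bigr)=\epsilon^2H^{-1}(Z+W^\perp)(w)+O(\epsilon^3).
\]
In the coordinates $(u,\xi)$, the curve
\[
s\mapsto\bigl(s,\ \xi(p)+(G(s)-G(u(p)))\beta\bigr),\qquad u(p)\leq s\leq u(q),
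\]
joins $p$ to $q$ and stays in a region $|\xi|\leq C\epsilon$, on which $\bar g=(G')^{-1}+O(\epsilon)$. Its velocity has squared norm $-1+\langle G'(s)\beta,\beta\rangle+O(\epsilon^5)$. The curve is thus future-directed timelike, and the coupling is causal. Computing its length,
\[
\tau(p,q)\geq u(q)-u(p)-\tfrac12\delta\epsilon^4\langle H^{-1}(Z+W^\perp),Z+W^\perp\rangle(w)-O(\delta\epsilon^5).
\]
We integrate, recalling that $\omega_a=1+O(\epsilon^2)$.

For the upper bound, define on $\mathcal N$
\[
f\coloneqq u-\epsilon^3\phi(\xi/\epsilon)+\tfrac12\epsilon^4\bigl\langle G(u)\nabla\phi(\xi/\epsilon),\nabla\phi(\xi/\epsilon)\bigr\rangle .
\]
Then $f=u$ outside a region $|\xi|\leq C\epsilon$. Inside it,
\[
\partial_uf=1+\tfrac12\epsilon^4\langle G'\nabla\phi,\nabla\phi\rangle,\qquad
\partial_\xi f=-\epsilon^2\nabla\phi+O(\epsilon^3),\qquad \bar g^{-1}=G'+O(\epsilon).
\]
The terms of order four in $g(\nabla f,\nabla f)$ cancel, leaving $-1+O(\epsilon^5)$ throughout $\mathcal N$. For a suitable $C$, the increment of $(1+C\epsilon^5)f$ along any future-directed causal curve in $\mathcal N$ is therefore at least the length of that curve. By the last part of Proposition~\ref{prop:Gauss},
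\[
\ell_1(\mu_a,\mu_b)\leq(1+C\epsilon^5)\int f\diff(\mu_b-\mu_a).
\]
We evaluate the integral using Proposition~\ref{prop:coupling} with $W=0$, which gives
\[
f(q)-f(p)=u(q)-u(p)-\delta\epsilon^4\langle\nabla\phi(\zeta),Z(w)\rangle+\tfrac12\delta\epsilon^4\langle H\nabla\phi(\zeta),\nabla\phi(\zeta)\rangle+O(\delta\epsilon^5).
\]
This quantity is $O(\delta)$, so the prefactor $1+C\epsilon^5$ costs only $O(\delta\epsilon^5)$.
\end{proof}

\subsection{Uniform asymptotics of the transport distance}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\geq2$, and let $[a_0,b_0]$ be a cut-free segment of a unit-speed future-directed timelike geodesic. There is a continuous function $Q\colon\Delta\to\R$ such that, as $\epsilon\to0$, uniformly for $a_0\leq a<b\leq b_0$ and with $\delta=b-a$,
\[
\ell_1(\mu_a,\mu_b)=\delta+\frac{\epsilon^2}{2}\frac{n}{(n+1)(n+2)}K(a,b)+\delta\epsilon^4\bigl(Q(a,b)+o(1)\bigr).
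\]
Here $K$ is given by \eqref{eq:K} or, equivalently, by \eqref{eq:Kexplicit}.
\end{theorem}

\begin{proof}
Fix $\eta'>0$. By Proposition~\ref{prop:duality} and the compactness of $\Delta$, there are finitely many $W$ and $\phi$ such that, at every $(a,b)\in\Delta$, one of the values $\mathcal I(W)$ and one of the values $\mathcal J(\phi)$ lie within $\eta'$ of $\mathcal D(a,b)$. As $\eta'$ is arbitrary, Proposition~\ref{prop:bounds} gives, uniformly,
\[
\ell_1(\mu_a,\mu_b)=\int u\diff(\mu_b-\mu_a)-\tfrac12\delta\epsilon^4\bigl(\mathcal D(a,b)+o(1)\bigr).
\]
By Proposition~\ref{prop:radar}, \eqref{eq:moments} and \eqref{eq:uxi}, for $s\in[a,b]$ we have
\begin{equation}\label{eq:L}
\int u\diff\mu_s=s-\frac{c_n}{2}\epsilon^2\tr U(s)+\epsilon^4L(s)+O(\epsilon^6),
\end{equation}
and the $s$-derivative of the remainder is also $O(\epsilon^6)$. The coefficient $L$ is a linear combination, with smooth coefficients, of derivatives of $u$ along $\gamma$. Hence $L'(s)$ is jointly continuous in $(s,a,b)$. In view of \eqref{eq:Kexplicit}, the theorem holds with
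\begin{equation}\label{eq:Qdef}
Q(a,b)\coloneqq\int_0^1L'(a+\lambda\delta)\diff\lambda-\tfrac12\mathcal D(a,b).\qedhere
\end{equation}
\end{proof}

For $k<0$, we read $\sqrt k\tan(\sqrt k\,x)$ as $-\sqrt{-k}\tanh(\sqrt{-k}\,x)$.

\begin{corollary}\label{cor:comparison}
Let $k\in\R$. Then $\Ric(v,v)\geq(n-1)k$ for all unit timelike vectors $v$ if and only if every cut-free segment of every timelike geodesic satisfies
\[
\lim_{\epsilon\to0}\frac{\ell_1(\mu_a,\mu_b)-\delta}{\epsilon^2}\geq c_n(n-1)\sqrt k\tan\Bigl(\frac{\sqrt k\,\delta}{2}\Bigr).
\]
In that case, equality holds on a segment precisely when $E=k\,\Id$ along it.
\end{corollary}

\begin{proof}
The limit is $\frac12c_nK(a,b)$. Letting $\delta\to0$ and using \eqref{eq:Ksmall} proves one implication.

Conversely, assume the Ricci bound. If $k>0$, the absence of conjugate points forces $\delta<\pi/\sqrt k$. So the solution of $f''+kf=0$ with $f(a)=f(b)=1$ exists and is positive on $[a,b]$. Taking $X=f\,\Id$ and $\tilde U=U$ in \eqref{eq:index},
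\[
K(a,b)\geq m\int_a^b(kf^2-f'^2)\diff t=2m\sqrt k\tan(\sqrt k\,\delta/2).
\]
Equality forces $U=(f'/f)\Id$, and then $E=k\,\Id$ by the Riccati equation. If $E=k\,\Id$, equality follows from \eqref{eq:Kexplicit}.
\end{proof}

\begin{remark}[Spacelike discs]
Let $V$ be smooth, and let $\lambda_s$ be the probability measure proportional to $\exp(-V)\diff z$ on the disc $\{t=s,\ |z|\leq\epsilon\}$. These are the measures of the first theorem of \cite{BL26}. Uniformly on $\Delta$, and with our sign conventions,
\[
\ell_1(\lambda_a,\lambda_b)=\delta+\frac{\epsilon^2}{2(n+1)}K(a,b)+O(\delta\epsilon^4),
\]
so the restriction $\epsilon=o(\delta^{5/2})$ is unnecessary. To see this, replace $\D$ by the unit ball of $\R^m$ and take $\Phi_s(\zeta)=(s,\epsilon\zeta)$. Now $\omega_s=1+O_L(\epsilon)$, and the proof of Proposition~\ref{prop:coupling} with $W=0$ gives $\zeta'=\Theta\zeta+O(\delta\epsilon)$. Hence $u(q)-u(p)=\delta(1+O(\epsilon^2))$ and $\xi(q)-\xi(p)=O(\delta\epsilon^2)$. The curve in Proposition~\ref{prop:bounds} and the function $f=u$ show that $\ell_1(\lambda_a,\lambda_b)=\int u\diff(\lambda_b-\lambda_a)+O(\delta\epsilon^4)$. Finally, $\int u\diff\lambda_s$ is smooth and even in $\epsilon$, with second-order coefficient $-\tr U(s)/(2(n+1))$.
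\end{remark}

\section{The fourth-order coefficient}

\subsection{Computation on the diagonal}

We evaluate the two terms of \eqref{eq:Qdef} at $a=b=0$. Here $u$ is the signed distance to $\{t=0\}$. We write $O_p$ for $O((|t|+|z|)^p)$. Curvature terms are evaluated at $\gamma(0)$, and polynomials under $\nu[\,\cdot\,]$ at $\zeta$. The lapse $N(t,z)$ and the shift $X(t,z)$ are those of Proposition~\ref{prop:Fermi}.

\begin{proposition}\label{prop:Lprime}
For $a=b=0$ we have $Z(w)=\sigma E\zeta-\frac23h(\zeta)$ and
\begin{align*}
L'(0)={}&\nu\Bigl[\sigma^2\bigl(\tfrac12|E\zeta|^2+\tfrac14\ddot e+\ddot\varpi\bigr)+\tfrac1{24}|\zeta|^2\ddot e+\tfrac5{24}e^2+\tfrac12e\varpi+\tfrac1{18}|h|^2+\tfrac1{24}e_2\Bigr]\\
&-\tfrac12\nu[e]\,\nu[\varpi].
\end{align*}
\end{proposition}

\begin{proof}
Since $u$ vanishes on $\{t=0\}$, and since $U(0)=0$ and $U'(0)=-E$, formula \eqref{eq:uxi} gives $u=t+\frac12te(z)+O_4$. The equation $g(\nabla u,\nabla u)=-1$ reads
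\[
\partial_tu+X^i\partial_iu=N\sqrt{1+|\partial_zu|_t^2},
\]
where $|\cdot|_t$ is the norm induced on the slice of constant $t$. Therefore
\begin{equation}\label{eq:dtu}
\partial_tu=N+\tfrac12t^2|Ez|^2-\tfrac23t\langle h(z),Ez\rangle+O_5 .
\end{equation}
The field $\nabla u$ is proportional to $\partial_t+(\frac23h(z)-tEz+O_3)\cdot\partial_z$, and it annihilates $\xi=z+O_2$. Hence $\partial_t\xi=tEz-\frac23h(z)+O_3$, which is the formula for $Z$.

By \eqref{eq:Phi}, $\partial_s\Phi_s=\partial_t+O(\epsilon^3)$ and $\partial_s\omega_s=O(\epsilon^2)$. As $u-t=O_3$, it follows that
\begin{equation}\label{eq:split}
\frac{\diff}{\diff s}\Big|_{s=0}\int u\diff\mu_s=\frac{\diff}{\diff s}\Big|_{s=0}\int t\diff\mu_s+\int(\partial_tu-1)\diff\mu_0+O(\epsilon^5).
\end{equation}
For the first term, we use \eqref{eq:radar}, \eqref{eq:Omega} and the symmetry $\sigma\mapsto-\sigma$ of $\nu$. With curvature evaluated at $\gamma(s)$, they give
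\[
\int t\diff\mu_s=s+\epsilon^4\nu\bigl[\tfrac1{24}|\zeta|^2\dot e+\sigma^2\dot\varpi\bigr]+O(\epsilon^5),
\]
and this expansion may be differentiated in $s$.

For the second term, \eqref{eq:radar} and Proposition~\ref{prop:Fermi} give
\[
N\circ\Phi_0=1+\tfrac12\epsilon^2e+\epsilon^4\bigl(\tfrac14\sigma^2\ddot e+\tfrac5{24}e^2+\tfrac1{18}|h|^2+\tfrac1{24}e_2\bigr)+O(\epsilon^5),
\]
up to the terms $\epsilon^3(\frac12\sigma\dot e+\frac16e_1)+\frac16\epsilon^4\sigma\dot e_1$, whose $\nu$-mean is zero. Also $\omega_0=1+\epsilon^2(\varpi-\nu[\varpi])+O(\epsilon^3)$. In \eqref{eq:dtu}, the second term contributes $\frac12\epsilon^4\nu[\sigma^2|E\zeta|^2]$, and the third is odd in $t$ and contributes $O(\epsilon^5)$. By \eqref{eq:L}, the number $L'(0)$ is the coefficient of $\epsilon^4$ in \eqref{eq:split}, and the formula follows.
\end{proof}

\begin{proposition}\label{prop:Ddiag}
Let $\mathsf j\in\R^m$ have components $\Ric_{0i}$. Then
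\[
\mathcal D(0,0)=\frac49\,d_n\,\frac{2n^3+19n^2+43n+8}{(2n+5)(n+2)^2}\,|\mathsf j|^2 .
\]
\end{proposition}

\begin{proof}
The term $\sigma E\zeta$ in $Z$ is odd in $\sigma$ and does not affect $\mathcal J$. We have $\langle h(\zeta),\zeta\rangle=0$ and $\diver h=-\langle\mathsf j,\zeta\rangle$. Integrating by parts against the radial weight $1-|\zeta|$,
\[
\mathcal J(\phi)=\nu\bigl[-\tfrac43\phi\,\langle\mathsf j,\zeta\rangle-|\nabla\phi|^2\bigr].
\]
Put $r=|\zeta|$. For $p=0,1,2$, the function $\diver\bigl((1-r)\nabla(r^p\zeta_i)\bigr)$ equals $\zeta_i$ multiplied by $-1/r$, by $n/r-(n+2)$, and by $2(n+1)-(2n+5)r$, respectively. Consequently, the $C^{1,1}$ function
\[
\psi(\zeta)\coloneqq\frac{\langle\mathsf j,\zeta\rangle}{2n+5}\Bigl(\frac{3(n+r)}{n+2}-r^2\Bigr)
\]
solves $-\diver((1-r)\nabla\psi)=(1-r)\langle\mathsf j,\zeta\rangle$. The weight vanishes at $r=1$, so
\[
\mathcal J(\phi)=\tfrac49\nu\bigl[\psi\,\langle\mathsf j,\zeta\rangle\bigr]-\nu\bigl[|\nabla(\phi+\tfrac23\psi)|^2\bigr].
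\]
The supremum is the first term. By \eqref{eq:moments} it equals
\[
\frac49\,\frac{n|\mathsf j|^2}{2n+5}\Bigl(\frac{3n}{(n+1)(n+2)^2}+\frac{3}{(n+2)^2(n+3)}-\frac{1}{(n+3)(n+4)}\Bigr),
\]
which simplifies as claimed.
\end{proof}

\begin{theorem}\label{thm:local}
Fix $s\in I$. As $\epsilon,\delta\to0$, with no relation between them,
\[
\frac{\ell_1(\mu_{s-\delta/2},\mu_{s+\delta/2})}{\delta}
=1+\frac{c_n}{2}\epsilon^2\Bigl(\Ric_{00}+\frac{\delta^2}{24}\bigl(\nabla_0\nabla_0\Ric_{00}+2|E|^2\bigr)+O(\delta^3)\Bigr)+\epsilon^4\bigl(Q+o(1)\bigr).
\]
All tensors are evaluated at $\gamma(s)$, and, with $B_{ijk}=R_{0ijk}$,
\begin{align*}
Q=d_n\Bigl[&\frac{2n^2+15n+34}{12(n+2)}|E|^2+\frac{|B|^2}{12}-\frac{E_{ij}\Ric_{ij}}{6}-\frac{2n^3+21n^2+48n+4}{6(2n+5)(n+2)^2}\Ric_{0i}\Ric_{0i}\\
&+\frac{2n+9}{24}\Ric_{00}^2-\frac{\Ric_{00}\,\Scal}{12}+\frac{(n+5)(n+6)}{24(n+2)}\nabla_0\nabla_0\Ric_{00}-\frac{\nabla_0\nabla_0\Scal}{3(n+2)}\\
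&+\frac{\nabla_i\nabla_i\Ric_{00}}{8}-\frac{\nabla_i\nabla_0\Ric_{0i}}{12}\Bigr]
-\frac{c_n^2}{12}\Ric_{00}\bigl((n+2)\Ric_{00}-\Scal\bigr).
\end{align*}
\end{theorem}

\begin{proof}
We may assume $s=0$. By (F1), Theorem~\ref{thm:main} and \eqref{eq:Ksmall}, the expansion holds with $Q=L'(0)-\frac12\mathcal D(0,0)$.

The quadratic forms $e$ and $\varpi$ have traces $\Ric_{00}$ and $\frac16((n+2)\Ric_{00}-\Scal)$, since $\Ric_{ii}=\Scal+\Ric_{00}$. With \eqref{eq:moments}, this determines $\nu[e]$, $\nu[\varpi]$ and the terms of Proposition~\ref{prop:Lprime} containing $\sigma^2$. It also gives $\nu[|\zeta|^2\ddot e]=(n+1)d_n\nabla_0\nabla_0\Ric_{00}$. The remaining averages are
\begin{align*}
\nu[e^2]&=d_n\bigl(\Ric_{00}^2+2|E|^2\bigr),\\
\nu[e\,\Ric(\zeta,\zeta)]&=d_n\bigl(\Ric_{00}(\Ric_{00}+\Scal)+2E_{ij}\Ric_{ij}\bigr),\\
\nu[|h|^2]&=d_n\bigl(|\mathsf j|^2+|B|^2+R_{0kli}R_{0lki}\bigr)=d_n\bigl(|\mathsf j|^2+\tfrac32|B|^2\bigr),\\
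\nu[e_2]&=d_n\bigl(\nabla_i\nabla_i\Ric_{00}+2\nabla_j\nabla_iR_{i00j}\bigr)=d_n\bigl(3\nabla_i\nabla_i\Ric_{00}-2\nabla_i\nabla_0\Ric_{0i}\bigr).
\end{align*}
The third line uses the first Bianchi identity. The fourth uses the contracted second Bianchi identity in the form $\nabla_iR_{i00j}=\nabla_j\Ric_{00}-\nabla_0\Ric_{0j}$. Substituting into Proposition~\ref{prop:Lprime} and subtracting half the value in Proposition~\ref{prop:Ddiag} gives the stated expression.
\end{proof}

\subsection{Explicit examples}

\begin{example}[Vacuum spacetimes]
If $\Ric=0$, only the first two terms of $Q$ survive, and both are non-negative. For $n=4$ we have $c_4=\frac2{15}$ and $d_4=\frac1{70}$, which gives \eqref{eq:vacuum}. In this dimension $E$ and $B$ determine the Weyl tensor, so $Q>0$ wherever the curvature tensor is non-zero. Since $K\geq0$ by \eqref{eq:K}, Theorem~\ref{thm:main} shows that $\ell_1(\mu_a,\mu_b)>\delta$ for all sufficiently small diamonds sufficiently close to such a point.
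\end{example}

\begin{example}[Negative curvature under the strong energy condition]\label{ex:SEC}
Let $\vartheta$ be the polar angle on the unit sphere, and let $o\in S^2\times\R$ be the point $\vartheta=y=0$. For $0<\lambda<1$, consider near $\R\times\{o\}$ the static metric
\[
g=-N^2\diff t^2+g_{S^2}+\diff y^2,\qquad N=1-\lambda\bigl(4\log\cos(\vartheta/2)+y^2\bigr).
\]
The function $N$ is harmonic on $S^2\times\R$ near $o$. At $o$ it satisfies $N=1$, $\diff N=0$ and $\nabla^2N=\lambda\diag(1,1,-2)$. Hence $\gamma(t)=(t,o)$ is a unit-speed geodesic, with $E=\lambda\diag(1,1,-2)$ and $B=0$.

For $v=\partial_t/N$ we have $\Ric(v,\cdot)=0$ identically. The spatial part of $\Ric$ is $\Ric_{S^2\times\R}-N^{-1}\nabla^2N$, which equals $\diag(1-\lambda,1-\lambda,2\lambda)$ at $o$. A small globally hyperbolic neighbourhood $M$ of $\gamma(0)$ therefore satisfies the strong energy condition.

The field $v$ is parallel along the slices of constant $t$, and $(\nabla_v\Ric)(v,\cdot)=-\Ric(\nabla\log N,\cdot)$. Along $\gamma$, it follows that
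\[
\nabla_i\nabla_i\Ric_{00}=0,\qquad -\nabla_i\nabla_0\Ric_{0i}=E_{ij}\Ric_{ij}=2\lambda-6\lambda^2,\qquad |E|^2=6\lambda^2 .
\]
Theorem~\ref{thm:local} gives $Q=\frac{\lambda}{70}(11\lambda-\frac16)$. For the disjoint diamonds with $\delta=3\epsilon$, we obtain
\[
\frac{\ell_1(\mu_{-\delta/2},\mu_{\delta/2})}{\delta}-1=\frac{\lambda(192\lambda-1)}{420}\,\epsilon^4+o(\epsilon^4).
\]
If $\lambda<\frac1{192}$, this is negative for every small $\epsilon$. The limit in Corollary~\ref{cor:comparison} thus cannot be replaced by an inequality valid at all small scales.
\end{example}

\section{Ollivier--Ricci curvature at the cut locus}\label{sec:cut}

We now fix arbitrary $a<b$ in $I$ and put $x=\gamma(a)$ and $y=\gamma(b)$. We identify the tangent spaces at $x$ and $y$ with $\R^n$ by the parallel frame, and write $p=\Phi_a(w)$ and $q=\Phi_b(w')$. For small $\epsilon$, every coupling of $\mu_a$ and $\mu_b$ is causal. The measures $\omega_s\nu$ and $\nu$ differ by $O(\epsilon^2)$ in total variation, and $\tau$ is bounded on $D_a\times D_b$. Hence
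\begin{equation}\label{eq:reduction}
\ell_1(\mu_a,\mu_b)=\sup_\pi\int\tau(p,q)\diff\pi(w,w')+O(\epsilon^2),
\end{equation}
where $\pi$ ranges over the couplings of $\nu$ with itself.

\begin{proposition}\label{prop:first}
Let $\mathcal M$ be the set of pairs $(\alpha,\beta)$ of initial and final unit velocities of maximisers from $x$ to $y$. Then $\ell_1(\mu_a,\mu_b)=\tau(x,y)+\Lambda\epsilon+o(\epsilon)$, where
\[
\Lambda\coloneqq\sup_\pi\int\max_{(\alpha,\beta)\in\mathcal M}\bigl(\langle\alpha,w\rangle-\langle\beta,w'\rangle\bigr)\diff\pi(w,w').
\]
If the maximiser is unique, then $\Lambda=0$. Otherwise $\Lambda>0$.
\end{proposition}

\begin{proof}
By (F3), $\mathcal M$ is compact. Deforming a maximiser from $x$ to $y$ near its endpoints, the first variation formula gives
\[
\tau(p,q)\geq\tau(x,y)+\epsilon\bigl(\langle\alpha,w\rangle-\langle\beta,w'\rangle\bigr)-O(\epsilon^2)
\]
for each $(\alpha,\beta)\in\mathcal M$. Deforming instead a maximiser from $p$ to $q$ gives the opposite inequality, up to $O(\epsilon^2)$, with its own end velocities. By (F3), these approach $\mathcal M$ uniformly in $(w,w')$. The expansion now follows from \eqref{eq:reduction}.

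Every linear function of $(w,w')$ has $\pi$-mean zero, so $\Lambda=0$ when $\mathcal M$ is a singleton. Two maximisers give distinct linear functions $l_1$ and $l_2$, and then $\Lambda\geq\frac12\int|l_1-l_2|\diff(\nu\otimes\nu)>0$.
\end{proof}

Suppose next that $\gamma|_{[a,b]}$ is the only maximiser, and let $s=\frac12(a+b)$. By (F1) and (F2), the function
\[
F(p,q,z)\coloneqq\tau\bigl(p,(s,z)\bigr)+\tau\bigl((s,z),q\bigr)
\]
is smooth near $(x,y,0)$. For a small fixed $\eta>0$, define
\[
f(z)\coloneqq\delta-F(x,y,z)\geq0,\qquad \Gamma(\epsilon)\coloneqq\max_{|z|\leq\eta}\bigl(\epsilon|z|-f(z)\bigr).
\]

\begin{proposition}\label{prop:Legendre}
If $\gamma|_{[a,b]}$ is the only maximiser, there is $C>0$ such that, for small $\epsilon$,
\[
C^{-1}\Gamma(\epsilon/C)-C\epsilon^2\leq\ell_1(\mu_a,\mu_b)-\delta\leq\Gamma(C\epsilon)+C\epsilon^2 .
\]
\end{proposition}

\begin{proof}
By (F3) and the reverse triangle inequality, $\tau(p,q)=\max_{|z|\leq\eta}F(p,q,z)$ for small $\epsilon$. Let $\alpha(z)$ be the initial unit velocity of the maximiser from $x$ to $(s,z)$, and let $\beta(z)$ be the final unit velocity of the maximiser from $(s,z)$ to $y$. Expanding $F$ in $(p,q)$,
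\[
\tau(p,q)=\delta+\epsilon(\sigma'-\sigma)+\max_{|z|\leq\eta}\bigl(\epsilon\,l_z(w,w')-f(z)\bigr)+O(\epsilon^2),
\]
where $l_z(w,w')=\langle\alpha(z)-\alpha(0),w\rangle-\langle\beta(z)-\beta(0),w'\rangle$. The differential of $\alpha$ at $0$ is $\sS(s)^{-1}$, which is injective. For small $\eta$, the norm of $l_z$ is therefore comparable to $|z|$.

Since $\sigma'-\sigma$ has mean zero, the upper bound follows from \eqref{eq:reduction}. For the lower bound take $\pi=\nu\otimes\nu$. The maximum above is always non-negative, as $z=0$ is allowed. Moreover, there is $C$ such that, for each $z$, we have $l_z\geq|z|/C$ on a set of measure at least $1/C$. Apply this to a point $z$ attaining $\Gamma(\epsilon/C)$.
\end{proof}

\begin{theorem}\label{thm:cut}
For fixed $a<b$, exactly one of the following cases occurs as $\epsilon\to0$.
\begin{itemize}
\item[(i)] The segment $[a,b]$ is cut-free, and $\ell_1(\mu_a,\mu_b)=\delta+O(\epsilon^2)$.
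\item[(ii)] The segment is the only maximiser and its endpoints are conjugate. Then $\ell_1(\mu_a,\mu_b)-\delta$ is $o(\epsilon)$, and it is at least $c\,\epsilon^{4/3}$ for some $c>0$.
\item[(iii)] The segment is one of several maximisers, and $\ell_1(\mu_a,\mu_b)=\delta+\Lambda\epsilon+o(\epsilon)$ with $\Lambda>0$.
\item[(iv)] The segment is not maximising, and $\ell_1(\mu_a,\mu_b)\to\tau(x,y)>\delta$.
\end{itemize}
In particular, $\ell_1(\mu_a,\mu_b)=\delta+O(\epsilon^2)$ if and only if $[a,b]$ is cut-free.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} and Proposition~\ref{prop:first} give everything except the lower bound in (ii). Let $J\neq0$ be a Jacobi field vanishing at $a$ and $b$. It is orthogonal to $\dot\gamma$, and $z_0\coloneqq J(s)\neq0$ by (F1). By the second variation formula, the Hessian of $f$ at $0$ in the direction $z_0$ is the index form of $J$, which is zero. Since $f\geq0$ and $f(0)=0$, the third derivative in this direction also vanishes. Thus $f(\lambda z_0)\leq C\lambda^4$ for small $\lambda$. Taking $\lambda$ to be a small multiple of $\epsilon^{1/3}$ gives $\Gamma(\epsilon)\geq c\,\epsilon^{4/3}$, and Proposition~\ref{prop:Legendre} concludes the proof.
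\end{proof}

\begin{example}[The exponent $4/3$ is attained]
Equip $\R^2$ with the globally hyperbolic metric $g=(1+\frac12\rho^2)^2(-\diff t^2+\diff\rho^2)$. Take $\gamma(t)=(t,0)$ and $[a,b]=[0,\pi]$. Here $E=1$, so the endpoints are conjugate.

The interior of a timelike curve joining them lies in $\{|\rho|<\min(t,\pi-t)\}$. On this set, the function $\arccos(\cos t/\cos\rho)$ takes values in $(0,\pi)$ and has unit timelike gradient for the anti-de Sitter metric $\sec^2\!\rho\,(-\diff t^2+\diff\rho^2)$. The anti-de Sitter length of the curve is therefore at most $\pi$. As $1+\frac12\rho^2\leq\sec\rho-\frac5{24}\rho^4$, its $g$-length is at most
\[
\pi-\frac5{24}\int_0^\pi\rho^4\sqrt{1-\dot\rho^2}\diff t .
\]
Hence $\gamma$ is the only maximiser. The broken geodesic through the point with Fermi coordinates $(\pi/2,z)$ satisfies $\rho=z\sin t+O(z^2)$ in piecewise $C^1$ norm, so $f(z)\geq cz^4$. It follows that $\Gamma(\epsilon)=O(\epsilon^{4/3})$. By Proposition~\ref{prop:Legendre} and Theorem~\ref{thm:cut}, $\ell_1(\mu_0,\mu_\pi)-\pi$ is of order exactly $\epsilon^{4/3}$.
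\end{example}

\appendix
\section{Expansions in Fermi coordinates}\label{app:Fermi}

The following expansions are classical, see \cite{LN79}. We derive them to fix signs.

\begin{proposition}\label{prop:Fermi}
Write $g=-N^2\diff t^2+g_{ij}(\diff z^i-X^i\diff t)(\diff z^j-X^j\diff t)$ in Fermi coordinates. With curvature evaluated at $\gamma(t)$,
\begin{gather*}
N=1+\tfrac12e+\tfrac16e_1+\tfrac1{24}(e^2+e_2)+\tfrac1{18}|h|^2+O(|z|^5),\qquad X=\tfrac23h+O(|z|^3),\\
g_{ij}=\delta_{ij}-\tfrac13R_{iklj}z^kz^l+O(|z|^3),\qquad \sqrt{|\det g|}=1+\tfrac13e-\tfrac16\Ric(z,z)+O(|z|^3).
\end{gather*}
\end{proposition}

\begin{proof}
Along the geodesic $r\mapsto(t,r\theta)$, the fields $\partial_t$ and $r\partial_i$ are Jacobi fields with initial data $(v_0,0)$ and $(0,v_i)$. Let $\mathcal R=R(\cdot,\theta)\theta$ in a parallel frame along this geodesic, and evaluate it and its $r$-derivatives at $r=0$. Then
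\[
\partial_t=v_0-\tfrac{r^2}{2}\mathcal Rv_0-\tfrac{r^3}{6}\mathcal R'v_0+\tfrac{r^4}{24}(\mathcal R^2-\mathcal R'')v_0+O(r^5),\qquad
\partial_i=v_i-\tfrac{r^2}{6}\mathcal Rv_i+O(r^3).
\]
The operator $\mathcal R$ is self-adjoint, and $r^2\mathcal Rv_0=-e(z)v_0+h_i(z)v_i$. Taking scalar products gives the formula for $g_{ij}$, together with $g_{0i}=-\frac23h_i+O(|z|^3)$ and
\[
-g_{00}=1+e+\tfrac13e_1+\tfrac1{12}e_2+\tfrac13(e^2-|h|^2)+O(|z|^5).
\]
It remains to use $g_{0i}=-g_{ij}X^j$, $N^2=-g_{00}+g_{ij}X^iX^j$ and $R_{ikli}z^kz^l=\Ric(z,z)+e(z)$.
\end{proof}

We also need the expansion of Synge's world function $\mathcal E$, which is half the signed squared length of the geodesic between two points of a convex neighbourhood. In the form proved in \cite[Theorem~A.1]{BBR26}, it reads
\begin{multline*}
\mathcal E\bigl(\exp(\lambda v),\exp(r\theta)\bigr)=\tfrac12\langle\lambda v-r\theta,\lambda v-r\theta\rangle\\
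+\lambda^2r^2\Bigl(\tfrac16\langle R(v,\theta)v,\theta\rangle+\tfrac1{24}\langle(\nabla_{\lambda v+r\theta}R)(v,\theta)v,\theta\rangle+O(\lambda^2+r^2)\Bigr),
\end{multline*}
locally uniformly in the tangent vectors $v$ and $\theta$. The bracket is smooth, by Hadamard's lemma. Taking $v=v_0(t)$ and a unit vector $\theta\perp v_0(t)$, we obtain
\begin{equation}\label{eq:energy}
\begin{gathered}
2\,\mathcal E\bigl(\gamma(t+\lambda),(t,r\theta)\bigr)=r^2-\lambda^2(1+r^2\kappa),\\
\kappa=\tfrac13e(\theta)+\tfrac1{12}\bigl(\lambda\dot e(\theta)+re_1(\theta)\bigr)+O(\lambda^2+r^2),
\end{gathered}
\end{equation}
where $\kappa$ is a smooth function of $(t,\lambda,r,\theta)$, invariant under $(r,\theta)\mapsto(-r,-\theta)$.

\end{document}
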